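\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\setlist{nosep}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cA}{\mathcal A_q}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\nb}{\overline\nabla}

\title{An Elementary Proof that Line-Filtered Bundles\\
on the Quantum Projective Line Split}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aschieri, Khalkhali and Landi have shown that a finite iterated extension of
standard holomorphic line bundles on the quantum projective line is a direct
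sum of standard lines, with unique degrees. Their argument passes through a
derived equivalence and the classification of Kronecker modules. We give a
direct proof. The pullback of such a bundle to quantum $\mathrm{SU}(2)$ is a
graded module with a locally nilpotent Dolbeault operator. One commutation
identity shows that the kernel of this operator generates the module, and an
exchange argument shows that an extremal family of generators in the kernel is
a basis. The same two steps show that local nilpotence characterizes sums of
standard lines among all polynomial holomorphic bundles.
\end{abstract}

\tableofcontents
\parskip=.75ex

\section{Introduction}
\label{sec:introduction}

On the Riemann sphere, a holomorphic vector bundle of rank $r$ is always of
the form
\[
  \mathcal O(k_1)\oplus\cdots\oplus\mathcal O(k_r),
\]
and it determines the integers $k_i$ up to order. This is the theorem of
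Birkhoff and Grothendieck \cite{Birkhoff,Grothendieck}, whose algebraic
content goes back to Dedekind and Weber \cite{DedekindWeber}.

For the quantum projective line, holomorphic bundles were defined by
Khalkhali, Landi and van Suijlekom \cite{KLvS} as projective modules over the
standard Podle\'s sphere endowed with a $\bar\partial$-connection. The part of
$\mathcal O(-n)$ is played by the standard line $\cL_n$, the component of
degree $n$ in
\[
  \cP:=\mathcal A(\mathrm{SU}_q(2))=\bigoplus_{n\in\mathbb Z}\cL_n .
\]
Some hypothesis is needed for a splitting into standard lines, since the
modules $\cL_n$ themselves carry other holomorphic structures
\cite{GravemanEtAl,BiswasGuinKumar,AKL}. Aschieri, Khalkhali and Landi
\cite[Theorem~5.1]{AKL} proved that a finite filtration with standard line
quotients suffices: a polynomial holomorphic bundle $\cE$ with such a
filtration of length $r$ satisfies
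\begin{equation}
  \cE\simeq\cL_{m_1}\oplus\cdots\oplus\cL_{m_r},
  \label{eq:intro-splitting}
\end{equation}
with the $m_i$ unique up to order.

Their proof is, to our knowledge, the only one so far. It places the bundles
in the idempotent-complete pretriangulated hull of a differential graded
category. The first cohomology of the $\cL_n$, a quantum Euler sequence and
the dg Morita theorem then turn a twist of $\cE$ into a representation of the
Kronecker quiver. The classification of these representations is applied, and
the regular and preinjective ones are excluded by a generic rank, which comes
from the Ore property of generalized Weyl algebras.

This paper proves the same statement (Theorem~\ref{thm:splitting}) without any
of these tools, and without the classical splitting theorem. We work with the
graded $\cP$-module $M=\cP\otimes_{\cL_0}\cE$, to which the connection extends
as an operator $D$. A splitting \eqref{eq:intro-splitting} is a homogeneous
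basis of $M$ lying in $\ker D$. A line filtration makes $D$ locally nilpotent
and bounds the degrees in $\ker D$ from above. There are then two steps.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.3em]
\item The kernel of $D$ generates $M$. This is an induction on the order of
nilpotence, which uses the relation $a^*a+c^*c=1$ in $\cP$.
\item A shortest family of homogeneous generators in $\ker D$, chosen with the
largest sum of degrees, is a basis. A relation would allow a combination of
the generators to be divided by $c$, and this raises the degree.
\end{enumerate}
Apart from the basic structure of $\cP$, the only result we quote is that the
holomorphic sections of the standard lines are the polynomials in $a$ and $c$
\cite{KLvS}.

Both steps have antecedents. Graded $\cP$-modules with a locally nilpotent
operator $D$ are, up to conventions, the $\mathrm{SL}_2$ case of the
Borel-equivariant modules of Backelin and Kremnizer. In that language the
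conclusion of~(i) is a case of \cite[Proposition~3.5]{BackelinKremnizer},
which is proved there by means of Kempf vanishing; here it follows from the
identity \eqref{eq:key}. Step~(ii) adapts the degree reduction of Dedekind and
Weber. Versions of this reduction appear in Forney's theory of minimal bases
\cite{Forney} and in Sawin's proof of the classical theorem \cite{Sawin}. We
apply it to generating families over $\cP$, so that neither a function field
nor local trivializations are required.

Section~\ref{sec:modules} fixes the notation and constructs $(M,D)$.
Section~\ref{sec:splitting} contains the two steps and the proof of the
theorem. Section~\ref{sec:scope}, on which that proof does not depend, shows
that local nilpotence of $D$ is necessary and sufficient for a splitting into
standard lines. As in \cite[Theorem~5.1]{AKL}, we take $0<q<1$ and use left
modules over the polynomial algebras, with no completion.

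\section{Holomorphic bundles as graded modules}
\label{sec:modules}

We first collect the formulas of \cite{KLvS} that will be used, and then
express filtrations and splittings in terms of bases.

\subsection{The quantum projective line and its standard lines}

The $*$-algebra $\cP$ has generators $a,c$ and relations
\begin{equation}
  ac=qca,\qquad ac^*=qc^*a,\qquad cc^*=c^*c,\qquad
  a^*a+c^*c=aa^*+q^2cc^*=1 .
  \label{eq:relations}
\end{equation}
It is graded by $|a|=|c|=-1$ and $|a^*|=|c^*|=1$; the notation $|x|$ always
presumes that $x$ is homogeneous. The algebra of the quantum projective line
is $\cA:=\cL_0$. Each $\cL_n$ is a finitely generated projective left
$\cA$-module, and multiplication gives isomorphisms
\begin{equation}
  \cL_m\otimes_{\cA}\cL_n\simeq\cL_{m+n};
  \label{eq:tensor}
\end{equation}
see \cite[Section~3.3]{KLvS}. The element $c$ commutes with $a$, $a^*$ and
$c^*$ up to powers of $q$, so $c\cP=\cP c$. Left multiplication by $c$ is
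injective, as one sees on the usual basis of $\cP$, formed by the monomials
$a^ic^jc^{*k}$ and $a^{*(i+1)}c^jc^{*k}$ with $i,j,k\geq0$.

The $(0,1)$-forms are $\Omega^{0,1}=\omega_-\cL_{-2}$, where the invariant
form $\omega_-$ commutes with $\cA$. The standard connection on $\cL_n$ is
\[
  \nb_{(n)}x=\omega_-\,\delta(x),\qquad
  \delta(x):=q^{2-n}X_-\triangleright x\in\cL_{n-2},
\]
where $X_-=q^{-1/2}FK\in\mathcal U_q(\mathfrak{su}(2))$, and
$\bar\partial=\nb_{(0)}$. The coproduct
$\Delta X_-=X_-\otimes K^2+1\otimes X_-$ and the action on the generators
\cite[Section~3.1]{KLvS} give the following complete description of the
linear map $\delta:\cP\to\cP$:
\begin{equation}
  \begin{gathered}
  \delta(xy)=\delta(x)\,y+q^{-|x|}x\,\delta(y),\\
  \delta(a)=\delta(c)=0,\qquad \delta(a^*)=qc,\qquad \delta(c^*)=-a .
  \end{gathered}
  \label{eq:delta}
\end{equation}
An operator is \emph{locally nilpotent} if each vector is killed by some power
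of it. This holds for $\delta$, because $\delta^2$ kills the generators and
$\delta^k(xy)$ is a linear combination of the products
$\delta^i(x)\delta^{k-i}(y)$ for homogeneous $x,y$.

The holomorphic sections of the standard lines were determined in
\cite[Section~4, in particular Theorem~4.4]{KLvS}:
\begin{equation}
  \ker\delta=\bigoplus_{i,j\geq0}\mathbb C\,c^ja^i,
  \qquad\text{so that}\qquad
  \dim(\cL_n\cap\ker\delta)=\max\{1-n,0\}.
  \label{eq:kernel}
\end{equation}
These are just the lowest weight vectors in the Peter--Weyl decomposition
of $\cP$.

A \emph{holomorphic bundle} is a finitely generated projective left
$\cA$-module $\cE$ with a linear map
$\nb:\cE\to\Omega^{0,1}\otimes_{\cA}\cE$ such that
$\nb(f\xi)=\bar\partial f\otimes\xi+f\nb\xi$ for $f\in\cA$ and $\xi\in\cE$.
Flatness is automatic, there being no $(0,2)$-forms. Holomorphic maps are
$\cA$-linear maps that intertwine the connections, and $\cL_n$ always carries
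$\nb_{(n)}$. Following \cite{AKL}, we say that $\cE$ is \emph{line-filtered}
if there are holomorphic subbundles and holomorphic isomorphisms
\begin{equation}
  0=\cE_0\subset\cE_1\subset\cdots\subset\cE_r=\cE,
  \qquad \cE_i/\cE_{i-1}\simeq\cL_{n_i}.
  \label{eq:filtration}
\end{equation}

\subsection{The graded module attached to a bundle}

For a holomorphic bundle $\cE$, form the graded left $\cP$-module
\[
  M=M(\cE):=\cP\otimes_{\cA}\cE,\qquad
  M_n=\cL_n\otimes_{\cA}\cE,\qquad M_0=\cE .
\]
It is a direct summand of a free $\cP$-module of finite rank. Moreover, $cM$
is a submodule, and $a^*a=1-cc^*$ acts as the identity on $M/cM$. Hence
\begin{equation}
  c\text{ acts injectively on }M,\qquad
  a\text{ acts injectively on }M/cM .
  \label{eq:injective}
\end{equation}

Write $\nb=\omega_-D_0$. Then $D_0:M_0\to M_{-2}$ satisfies
$D_0(f\xi)=\delta(f)\xi+fD_0\xi$. We extend it to an operator of degree $-2$
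on $M$ by
\[
  D(x\otimes\xi):=\delta(x)\,\xi+q^{-|x|}x\,D_0\xi .
\]
This is well defined, since for $f\in\cA$ both $xf\otimes\xi$ and
$x\otimes f\xi$ are sent to
$\delta(x)f\xi+q^{-|x|}x\bigl(\delta(f)\xi+fD_0\xi\bigr)$. On $M_n$ it is the
tensor product connection of \cite{KLvS}, with the factor $\omega_-$ omitted.
From \eqref{eq:delta} we get
\begin{equation}
  D(xm)=\delta(x)\,m+q^{-|x|}x\,Dm,\qquad x\in\cP,\quad m\in M.
  \label{eq:leibniz}
\end{equation}
A holomorphic map of bundles induces a $\cP$-linear map which preserves
degrees and commutes with $D$. By a \emph{holomorphic element} of $M$ we mean
a nonzero homogeneous element of $\ker D$. Such elements span $\ker D$.

\begin{lemma}[Splittings and filtrations as bases]
\label{lem:bases}
Let $\cE$ be a holomorphic bundle.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.3em]
\item There is a holomorphic isomorphism $\cE\simeq\bigoplus_i\cL_{m_i}$ if
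and only if $M$ has a $\cP$-basis of holomorphic elements $s_i$ with
$|s_i|=-m_i$.
\item If $\cE$ has a filtration \eqref{eq:filtration}, then $M$ has a
homogeneous $\cP$-basis $e_1,\ldots,e_r$ with
$De_i\in\cP e_1+\cdots+\cP e_{i-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiplication $M(\cL_n)\to\cP$ is bijective by \eqref{eq:tensor} and carries
$D$ to $\delta$ by \eqref{eq:delta}. So $M(\cL_n)$ is free on the preimage of
$1$, a holomorphic element of degree $-n$. This gives one direction of~(i).
Conversely, a basis $(s_i)$ as in~(i) gives
$\cE=M_0=\bigoplus_i\cL_{m_i}s_i$, and the identity $D(xs_i)=\delta(x)s_i$
says that each summand carries its standard connection.

The filtration \eqref{eq:filtration} splits as a filtration of modules, its
quotients being projective. It therefore induces a filtration of $M$ by the
$D$-stable graded submodules $M(\cE_i)$, with quotients $M(\cL_{n_i})$.
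For~(ii), let $e_i\in M(\cE_i)$ be a homogeneous lift of the holomorphic basis
element of $M(\cL_{n_i})$.
\end{proof}

\section{Splitting of line-filtered bundles}
\label{sec:splitting}

Throughout this section $M=M(\cE)$ for a holomorphic bundle $\cE$. We find
holomorphic generators of $M$, and then improve them to a basis.

\subsection{Generation by holomorphic elements}

\begin{lemma}[Generation]
\label{lem:generation}
If $D$ is locally nilpotent, then $M$ is generated over $\cP$ by finitely many
holomorphic elements.
\end{lemma}

\begin{proof}
Let $N$ be the submodule generated by $\ker D$. Since $M$ is finitely
generated, it is enough to prove that $N=M$. We show by induction on $k\geq1$
that $\ker D^k\subseteq N$, the case $k=1$ being clear.

Let $y$ be $a^*$ or $c^*$, and let $x=\delta(y)$, which is $qc$ or $-a$
respectively. View $x$ and $y$ as multiplication operators on $M$. By
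\eqref{eq:leibniz}, $Dx=qxD$ and $Dy=x+q^{-1}yD$. Iteration gives
\[
  D^kx=q^kxD^k,\qquad D^ky=[k]\,xD^{k-1}+q^{-k}yD^k,
\]
where $[k]=q^{k-1}+q^{k-3}+\cdots+q^{1-k}>0$. Therefore, for every $m\in M$,
\begin{equation}
  D^k\bigl([k]\,xm-q^ky\,Dm\bigr)=-y\,D^{k+1}m .
  \label{eq:key}
\end{equation}
Now assume that $\ker D^k\subseteq N$ and that $D^{k+1}m=0$. Both $Dm$ and
$[k]xm-q^kyDm$ are killed by $D^k$, so they lie in $N$. Thus $xm\in N$. The
two choices of $y$ give $am,cm\in N$, and so $m=a^*(am)+c^*(cm)\in N$.
\end{proof}

\subsection{Extremal generating families}

\begin{lemma}[Exchange]
\label{lem:exchange}
Suppose that $M$ is generated by finitely many holomorphic elements, and that
the degrees of all holomorphic elements of $M$ are bounded above. Then $M$ has
a finite $\cP$-basis of holomorphic elements.
\end{lemma}

\begin{proof}
Choose holomorphic generators $s_1,\ldots,s_\ell$ with $\ell$ as small as
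possible and, for that $\ell$, with $\sum_i|s_i|$ as large as possible.
Suppose that they satisfy a relation
\[
  x_1s_1+\cdots+x_\ell s_\ell=0
\]
with $x_i\in\cP$ not all zero. Taking a homogeneous component, we may assume
that $x_i\in\cL_{d-|s_i|}$ for some integer $d$.

Applying $D$ gives the homogeneous relation $\sum_i\delta(x_i)s_i=0$. As
$\delta$ is locally nilpotent, repeating this produces a last nontrivial
relation. We may thus assume that $\delta(x_i)=0$ for all $i$. By
\eqref{eq:kernel}, each $x_i$ is then a homogeneous polynomial in $a$ and $c$.
By \eqref{eq:injective}, we may cancel the highest power of $c$ that divides
all these polynomials on the left. After this, some $x_i$ contains a monomial
not involving $c$. Reducing modulo $cM$, we obtain
\[
  \sum_{i\in I}\lambda_i\,a^{k_i}s_i\in cM,
\]
where $I\neq\emptyset$, $\lambda_i\in\mathbb C^\times$, $k_i\geq0$, and
$|s_i|-k_i$ is the same for all $i\in I$.

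Pick $j\in I$ with $k_j$ minimal, and put
\[
  t:=\sum_{i\in I}\lambda_i\,a^{k_i-k_j}s_i\in M_{|s_j|}.
\]
Then $Dt=0$ and $a^{k_j}t\in cM$. By \eqref{eq:injective}, $t=cu$ for some
$u\in M_{|s_j|+1}$. Since $0=Dt=qc\,Du$, we also have $Du=0$.

The coefficient of $s_j$ in $t$ is the nonzero scalar $\lambda_j$. Hence $u$
and the $s_i$ with $i\neq j$ still generate $M$. If $u=0$, this contradicts
the minimality of $\ell$. If $u\neq0$, then $u$ is a holomorphic element of
degree $|s_j|+1$, which contradicts the maximality of $\sum_i|s_i|$. So there
is no relation, and $s_1,\ldots,s_\ell$ is a basis.
\end{proof}

\subsection{The splitting theorem}

\begin{theorem}[Aschieri--Khalkhali--Landi]
\label{thm:splitting}
Let $\cE$ be a holomorphic bundle with a line filtration
\eqref{eq:filtration} of length $r$. There are integers $m_1,\ldots,m_r$,
unique up to order, for which $\cE$ is holomorphically isomorphic to
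$\cL_{m_1}\oplus\cdots\oplus\cL_{m_r}$.
\end{theorem}

\begin{proof}
Take the basis of Lemma~\ref{lem:bases}(ii) and set
$F_i=\cP e_1+\cdots+\cP e_i$, with $F_0=0$. By \eqref{eq:leibniz},
\begin{equation}
  D(xe_i+F_{i-1})\subseteq\delta(x)e_i+F_{i-1},\qquad x\in\cP .
  \label{eq:triangular}
\end{equation}
Each element of $F_i$ is therefore sent into $F_{i-1}$ by some power of $D$,
and so $D$ is locally nilpotent. Next, a holomorphic element $s$ lies in
$xe_i+F_{i-1}$ for some $i$ and some nonzero $x$ of degree $|s|-|e_i|$. By
\eqref{eq:triangular} we have $\delta(x)=0$, and \eqref{eq:kernel} gives
$|x|\leq0$. Thus $|s|\leq\max_i|e_i|$.

Lemmas~\ref{lem:generation} and~\ref{lem:exchange} now provide a basis of
holomorphic elements $s_i$. It has $r$ members, because every basis of $M$ has
$\dim(\mathbb C\otimes_{\cP}M)$ members, where $\cP$ acts on $\mathbb C$ by
the counit. Lemma~\ref{lem:bases}(i) gives the splitting, with $m_i=-|s_i|$.

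Uniqueness follows from the usual count of sections of twists, which is also
recorded in \cite[Section~2.6]{AKL}. For any splitting,
Lemma~\ref{lem:bases}(i) and \eqref{eq:kernel} give
\[
  h(n):=\dim(M_n\cap\ker D)=\sum_i\max\{1-n-m_i,0\}.
\]
The function $h$ depends only on $\cE$, and the number of indices $i$ with
$m_i=-n$ is $h(n)-2h(n+1)+h(n+2)$.
\end{proof}

\begin{example}[The Euler extension]
Consider the extension $\cE$ of $\cL_{-1}$ by $\cL_1$ given by $|e_1|=-1$,
$|e_2|=1$, $De_1=0$ and $De_2=e_1$. For $k=1$ and $m=e_2$, formula
\eqref{eq:key} yields, up to scalars, the holomorphic elements
\[
  s_1=ae_2+qc^*e_1,\qquad s_2=ce_2-a^*e_1
\]
of degree zero. By \eqref{eq:relations} this substitution is invertible, with
inverse $e_1=qcs_1-as_2$, $e_2=a^*s_1+c^*s_2$. Hence
$\cE\simeq\cL_0\oplus\cL_0$, in agreement with the quantum Euler sequence of
\cite[Section~3.2]{AKL}.
\end{example}

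\section{Scope of the argument and a splitting criterion}
\label{sec:scope}

The filtration entered Section~\ref{sec:splitting} through local nilpotence
and through the bound on degrees. The first of these implies the second, and
this leads to an intrinsic description of the bundles that split.

\begin{theorem}[Local nilpotence criterion]
\label{thm:criterion}
For a holomorphic bundle $\cE$, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.3em]
\item $\cE$ is holomorphically isomorphic to a direct sum of standard lines;
\item $\cE$ is line-filtered;
\item $D$ is locally nilpotent on $M(\cE)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (i) implies (ii), and (ii) implies (iii) by \eqref{eq:triangular}.
Assume (iii). By Lemma~\ref{lem:generation}, $M$ has holomorphic generators
$s_1,\ldots,s_\ell$. In view of Lemmas~\ref{lem:exchange}
and~\ref{lem:bases}(i), it remains to bound the degrees of holomorphic
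elements from above.

Writing $\cE$ as a direct summand of $\cA^{\,p}$ gives an injective,
degree-preserving, $\cP$-linear map $\phi_0:M\to\cP^p$. Let $\delta$ act on
$\cP^p$ entrywise, and define linear maps $\phi_k:M\to\cP^p$ recursively by
\[
  \phi_{k+1}(m):=q^{|m|}\bigl(\delta\phi_k(m)-\phi_k(Dm)\bigr).
\]
Each $\phi_k$ is $\cP$-linear: when $m$ is replaced by $xm$, the terms in
$\delta(x)$ coming from \eqref{eq:delta} and \eqref{eq:leibniz} cancel, and so
do the factors $q^{|x|}$ and $q^{-|x|}$. On a holomorphic element $s$ we have
$\phi_k(s)=q^{k|s|}\delta^k\phi_0(s)$. Fix $k$ so large that this vanishes for
$s=s_1,\ldots,s_\ell$. Then $\phi_k=0$, so $\delta^k\phi_0(s)=0$ for every
holomorphic element $s$. Since $\phi_0(s)\neq0$, there is a $j<k$ such that
$\delta^j\phi_0(s)$ is nonzero and killed by $\delta$. Its degree $|s|-2j$ is
at most zero by \eqref{eq:kernel}, and hence $|s|<2k$.
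\end{proof}

The problem of finding further classes of bundles with filtrations or
resolutions by standard lines is raised in \cite[Section~5.4]{AKL}. The
criterion shows that a bundle with such a resolution already splits.

\begin{corollary}[Submodules and quotients]
Let $\cE$ be a holomorphic bundle. If there is an injective holomorphic map
from $\cE$ to a line-filtered bundle, or a surjective one from a line-filtered
bundle to $\cE$, then $\cE$ is a direct sum of standard lines.
\end{corollary}

\begin{proof}
The bimodules $\cL_n$ are invertible by \eqref{eq:tensor}, so the functor
$\cP\otimes_{\cA}-$ is exact. Local nilpotence passes to $D$-stable submodules
and to the corresponding quotients, and Theorem~\ref{thm:criterion} applies.
\end{proof}

When $D$ is not locally nilpotent, no splitting into standard lines exists.
Whether such a bundle is a sum of lines with nonstandard holomorphic
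structures, as conjectured in \cite[Section~2.6]{AKL}, is not addressed by
these arguments.

\end{document}
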